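\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\proofcase}[2]{\par\smallskip\noindent\textbf{Case #1.} \emph{#2}\par\nopagebreak}

\begin{document}

\title[A short proof of a lower bound theorem]{A short proof of the lower bound theorem for $d$-polytopes with at most $3d-1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pineda-Villavicencio and Wang proved that a $d$-polytope with $2d+\ell$ vertices ($\ell\ge1$) and at least $d+3$ facets has at least $\binom{d+1}{k+1}+2\binom{d}{k+1}-\binom{d-\ell}{k+1}$ faces of dimension $k$ ($1\le k\le d-2$), and that equality for a single $k$ forces exactly $d+3$ facets. The bound is tight up to $3d-1$ vertices.

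We give a short proof of both statements, for all $d$, $\ell$ and $k$, from textbook properties of face lattices. We choose one facet that misses enough vertices, and count the faces inside and outside it.
\end{abstract}

\maketitle

\section{Introduction}

We write $f_k(P)$ for the number of $k$-faces of a convex polytope $P$, and $[a\ldots b]$ for the set of integers from $a$ to $b$. A binomial coefficient $\binom{a}{k}$ is zero whenever $a<k$, including when $a$ is negative.

How few $k$-faces can a $d$-polytope with a given number of vertices have? For $d+s\le 2d$ vertices and $k\ge1$, the answer is
\begin{equation}\label{eq:theta}
\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1},
\end{equation}
as Gr\"unbaum~\cite[Sec.~10.2]{Gru03} conjectured and Xue~\cite{Xue21} proved. The minimum is attained by the \emph{$(s,d-s)$-triplex}, the $(d-s)$-fold pyramid over the product of a segment and an $(s-1)$-simplex.

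Cutting off a simple vertex adds $d-1$ to the number of vertices and $\binom{d}{k+1}$ to the number of $k$-faces for each $k\ge1$. For $\ell\in[1\ldots d-1]$, this operation turns the $(\ell+1,d-\ell-1)$-triplex into a polytope with $2d+\ell$ vertices, $d+3$ facets, and
\[
\eta_k(2d+\ell,d):=\binom{d+1}{k+1}+2\binom{d}{k+1}-\binom{d-\ell}{k+1}
\]
$k$-faces. We use the same formula for $\ell\ge d$, where its value is $\eta_k(3d-1,d)$. The next theorem answered a problem of Pineda-Villavicencio~\cite[Prob.~8.7.11]{Pin24}.

\begin{theorem}[Pineda-Villavicencio and Wang 2025, {\cite[Sec.~5]{PinWan25}}]\label{thm:PW}
Suppose that a $d$-polytope $P$ has $2d+\ell$ vertices and at least $d+3$ facets, where $d\ge3$ and $\ell\ge1$. Then
\[
f_k(P)\ge\eta_k(2d+\ell,d)\quad\text{for all }k\in[1\ldots d-2].
\]
If one of these inequalities is an equality, then $f_{d-1}(P)=d+3$.
\end{theorem}

The case $\ell=1$ is due to Pineda-Villavicencio and Yost~\cite{PinYos22} and to Xue~\cite{Xue24}, and the case $\ell=2$ to Pineda-Villavicencio, Tritama, Wang and Yost~\cite{PTWY26}. The only proof of the general case that we know is the one in~\cite{PinWan25}. It is a long case analysis on the size and combinatorial type of a facet. Among its inputs are the cases $\ell=1,2$, a refinement of Xue's theorem~\cite{PWY25}, Barnette's lower bound theorem, the classification of $d$-polytopes with $d+2$ facets, the excess theorem, and shellability.

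We prove Theorem~\ref{thm:PW} without these inputs. The starting point is that a $d$-polytope with at least $2d+2$ vertices always has a facet $F$ that misses four or more vertices (Lemma~\ref{lem:four}). For such a facet, a weak bound on $f_k(F)$ that depends only on $f_0(F)$ is enough, so the combinatorial type of $F$ plays no role. The remaining faces are those that meet the set of vertices outside $F$. We bound their number in Propositions~\ref{prop:phi} and~\ref{prop:psi}, and the latter also gives the equality statement.

The method of counting the faces that meet a set of vertices is Xue's~\cite[Prop.~3.1]{Xue21}. So is the observation that, in an equality case, an extra facet would supply an uncounted face~\cite[Sec.~4]{Xue21}. She also noted that the count improves if the set has a nonsimple vertex, or if some facet meets the set and misses two of its vertices~\cite[Prop.~3.5]{Xue24}. Whether such a facet exists is one of the case distinctions in~\cite[Sec.~5, Claim~3]{PinWan25}. Apart from Lemma~\ref{lem:four}, we add two things to these ideas. Proposition~\ref{prop:phi} continues Xue's count beyond $d$ vertices, which replaces the shelling argument of~\cite{PinWan25}. Proposition~\ref{prop:psi} obtains her improved count from the number of facets that the set meets.

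The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:conclusions} comments on its scope. Three elementary binomial estimates are deferred to Section~\ref{sec:binomial}.

\section{Notation and auxiliary results}

Let $\V(P)$ be the vertex set of a polytope $P$. We count $P$ as one of its own faces, and call the other faces \emph{proper}. A face \emph{misses} the vertices that it does not contain. We use the following standard facts; see~\cite[Ch.~3]{Gru03} or~\cite[Lectures~2 and~3]{Zie95}.

\begin{lemma}\label{lem:basic}
Let $P$ be a $d$-polytope with $d\ge1$.
\begin{enumerate}[{\rm (i)}]
\item The graph of $P$ is connected. Every $(d-2)$-face lies in exactly two facets and is their intersection.
\item Every proper $j$-face is an intersection of $d-j$ facets. In particular, for distinct vertices $x$ and $y$, some facet contains $y$ and misses $x$.
\item If $K$ and $R$ are proper faces and $\dim K<j\le d$, then some $j$-face contains $K$ and does not lie in $R$.
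\item The $k$-faces containing a vertex $x$ correspond to the $(k-1)$-faces of the vertex figure $P/x$, which is a $(d-1)$-polytope. There are at least $\binom dk$ of them. The vertex $x$ lies in exactly $d$ edges if and only if it lies in exactly $d$ facets; it is then called \emph{simple}.
\end{enumerate}
\end{lemma}

For (ii), extend the face to a chain $K_j\subset\dots\subset K_d=P$ with $\dim K_i=i$, and for each $i>j$ take a facet that contains $K_{i-1}$ but not $K_i$. For (iii), note that the faces of dimension $\dim K+1$ containing $K$ are the vertices of the face figure $P/K$, so they do not all lie in $R$.

The next lemma provides the facet used in the main proof.

\begin{lemma}\label{lem:four}
Let $d\ge1$, and let $P$ be a $d$-polytope with at least $2d+1$ vertices in which no facet misses more than three vertices. Then $f_0(P)=2d+1$, and every facet misses exactly three vertices.
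\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being vacuous. It suffices to show that every facet has at most $2d-2$ vertices.

Suppose that a facet $F$ has at least $2(d-1)+1$ vertices. Each facet of $F$ is the intersection of $F$ with a facet of $P$, so it misses at most three vertices of $F$. By induction, $f_0(F)=2d-1$ and each facet of $F$ misses exactly three vertices of $F$. Let $G\ne F$ be any facet of $P$. Since $F\cap G$ lies in a facet of $F$, the facet $G$ misses three vertices of $F$, and hence contains every vertex outside $F$. Thus the vertices outside $F$ all lie in the same facets. There are at least two of them, which contradicts Lemma~\ref{lem:basic}(ii).
\end{proof}

All our bounds are built from the sums
\[
S_k(a,t):=\sum_{i=0}^{t-1}\binom{a-i}{k}=\binom{a+1}{k+1}-\binom{a+1-t}{k+1}\qquad(t\ge0).
\]
We set $S_k(a,t):=0$ for $t<0$. The function $S_k$ is nondecreasing in both arguments, and
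\begin{equation}\label{eq:S-add}
S_k(a,t+u)=S_k(a,t)+S_k(a-t,u)\qquad(t,u\ge0).
\end{equation}
For $k\ge1$, define
\begin{align*}
\varphi_k(r,d)&:=S_k(d,r)+S_k(d-1,r-d) &&(r\ge0),\\
\psi_k(r,d)&:=\binom dk+\binom{d-1}{k}+\varphi_k(r-2,d-1) &&(r,d\ge2).
\end{align*}
The inequalities that we need between these functions are in Lemma~\ref{lem:binomial}.

\section{Faces that meet a set of vertices}

For $X\subseteq\V(P)$, let $N_k(X,P)$ be the number of $k$-faces of $P$ that meet $X$. No face of a facet $G$ meets $X\setminus G$, so
\begin{equation}\label{eq:basic}
N_k(X,P)\ge N_k(X\setminus G,P)+N_k(X\cap G,G).
\end{equation}
We say that a facet \emph{splits} $X$ if it contains a vertex in $X$, contains a vertex outside $X$, and misses at least two vertices of $X$.

\begin{lemma}\label{lem:nosplit}
Let $P$ be a $d$-polytope, and let $X\subsetneq\V(P)$ have $r\ge2$ elements. If no facet splits $X$, then $r\le d$, and every facet that meets $X$ misses at most one vertex of $X$.
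\end{lemma}

\begin{proof}
Take an edge with exactly one end in $X$, and write it as an intersection of $d-1$ facets. Each of these facets misses at most one vertex of $X$, and together they miss $r-1$. Hence $r\le d$. A facet that misses two vertices of $X$ now contains fewer than $d$ of them, so it has a vertex outside $X$. As it does not split $X$, it cannot meet $X$.
\end{proof}

\subsection{Arbitrary sets of vertices}

\begin{proposition}\label{prop:phi}
Let $P$ be a $d$-polytope, and let $X\subsetneq\V(P)$ have $r$ elements. Then $N_k(X,P)\ge\varphi_k(r,d)$ for every $k\ge1$.
\end{proposition}

\begin{proof}
We use induction on $r$, for all $d$ at once. The case $r=0$ is trivial and the case $r=1$ is Lemma~\ref{lem:basic}(iv), so let $r\ge2$. Then $d\ge2$.

Suppose that a facet $G$ splits $X$ and misses $w$ of its vertices. Then $2\le w<r$ and $X\cap G\subsetneq\V(G)$. By \eqref{eq:basic}, induction, and Lemma~\ref{lem:binomial}(ii),
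\begin{equation}\label{eq:split}
N_k(X,P)\ge\varphi_k(w,d)+\varphi_k(r-w,d-1)\ge\psi_k(r,d).
\end{equation}
This is at least $\varphi_k(r,d)$ by Lemma~\ref{lem:binomial}(i).

If no facet splits $X$, take a facet $G$ that contains one vertex of $X$ and misses another. By Lemma~\ref{lem:nosplit}, the set $X\cap G$ has $r-1<d$ elements, so it is a proper subset of $\V(G)$. Now \eqref{eq:basic} and induction give $N_k(X,P)\ge\binom dk+S_k(d-1,r-1)=\varphi_k(r,d)$.
\end{proof}

Three bounds of Xue~\cite{Xue21,Xue24} follow. The first is Gr\"unbaum's bound \eqref{eq:theta}.

\begin{corollary}\label{cor:xue}
Let $P$ be a $d$-polytope.
\begin{enumerate}[{\rm (i)}]
\item If $f_0(P)=2d-q$ with $q\ge0$, then $f_k(P)\ge\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{q+1}{k+1}$ for $k\ge1$.
\item Every set $X$ of $r$ vertices satisfies $N_k(X,P)\ge S_k(d,r)$ for $k\ge0$.
\item A nonsimple vertex $x$ lies in at least $\binom dk+\binom{d-2}{k-1}$ $k$-faces for $k\ge1$.
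\end{enumerate}
\end{corollary}

\begin{proof}
Part (ii) is clear for $k=0$, and part (iii) for $k=1$. Otherwise apply Proposition~\ref{prop:phi} to all but one of the vertices of $P$ for (i), and to $\min(r,d)$ vertices of $X$ for (ii). For (iii), apply it to $d$ of the at least $d+1$ vertices of $P/x$, noting that $\varphi_{k-1}(d,d-1)=\binom dk+\binom{d-2}{k-1}$.
\end{proof}

\subsection{Sets that meet at least $d+2$ facets}

\begin{proposition}\label{prop:psi}
Let $P$ be a $d$-polytope and let $k\in[1\ldots d-1]$. Suppose that $X\subsetneq\V(P)$ has $r\ge2$ elements and meets exactly $m$ facets, where $m\ge d+2$. Then
\[
N_k(X,P)\ge\psi_k(r,d),
\]
with equality only if $r\ge3$ and $m=d+2$.
\end{proposition}

\begin{proof}
If $k=d-1$, the left side is $m$, while the right side is $d+1$ for $r=2$ and $d+2$ for $r\ge3$. So assume that $k\le d-2$. We use induction on $r$, for all $d$ at once; the argument for $r=2$ does not call on the induction hypothesis.

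\proofcase{1}{Some facet $G$ splits $X$.}

Here $r\ge3$, and the inequality is \eqref{eq:split}. Suppose that equality holds and that $m\ge d+3$. Let $W:=X\setminus G$, and let $w$ be its size. Then \eqref{eq:basic} is an equality, $N_k(W,P)=\varphi_k(w,d)$, and $w\le d$ by Lemma~\ref{lem:binomial}(ii).

Every facet $H\ne G$ that meets $X$ must meet $W$. Otherwise Lemma~\ref{lem:basic}(iii), applied in $H$, would give a $k$-face that meets $X$, avoids $W$ and does not lie in $G$, making \eqref{eq:basic} strict. Thus $W$ meets at least $d+2$ facets. By induction and Lemma~\ref{lem:binomial}(i),
\[
N_k(W,P)\ge\psi_k(w,d)\ge\varphi_k(w,d).
\]
The first inequality is strict if $w=2$, and the second is strict if $3\le w\le d$. This is a contradiction.

\smallskip
In the remaining cases no facet splits $X$. By Lemma~\ref{lem:nosplit} we have $r\le d$, so
\[
\psi_k(r,d)=\binom dk+\binom{d-1}{k}+S_k(d-1,r-2).
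\]
Fix $x\in X$, put $Y:=X\setminus\{x\}$, and let $\mathcal G$ be the set of facets that meet $X$ and miss $x$. This set is nonempty by Lemma~\ref{lem:basic}(ii), and each of its members contains $Y$ by Lemma~\ref{lem:nosplit}.

\proofcase{2}{No facet splits $X$, and $\mathcal G$ contains distinct facets $G$ and $G'$.}

We count three disjoint families of $k$-faces:
\begin{enumerate}[{\rm (a)}]
\item those that contain $x$;
\item those that meet $Y$ and lie in $G$;
\item those that meet $Y$ and lie in $G'$ but not in $G$.
\end{enumerate}
Let $R$ be a facet of $G'$ containing $G\cap G'$; then $Y\subseteq\V(R)$. By Lemma~\ref{lem:basic}(iii), each $(k-1)$-face $K$ of $R$ lies in a $k$-face $K'$ of $G'$ that is not in $R$, and hence not in $G$. The map $K\mapsto K'$ is injective, since $K'\cap R=K$. So family (c) has at least $N_{k-1}(Y,R)$ members. Applying Corollary~\ref{cor:xue}(ii) in $P$, $G$ and $R$, we obtain
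\begin{align*}
N_k(X,P)&\ge\binom dk+S_k(d-1,r-1)+S_{k-1}(d-2,r-1)\\
&=\binom dk+\left[S_k(d-1,r-2)+\binom{d-r+1}{k}\right]+\left[\binom{d-1}{k}-\binom{d-r}{k}\right]\\
&=\psi_k(r,d)+\binom{d-r}{k-1}.
\end{align*}

Suppose that $N_k(X,P)=\psi_k(r,d)$. Then $k-1>d-r\ge0$, so $k\ge2$ and $r\ge3$. Moreover, $x$ is simple by Corollary~\ref{cor:xue}(iii), and the three families contain every $k$-face that meets $X$. Assume that $\mathcal G$ has a third member $G''$. Using Lemma~\ref{lem:basic}(iii) twice in $G''$, choose an edge that meets $Y$ and does not lie in $G$, and then a $k$-face that contains this edge and does not lie in $G'$. This face is in none of the families, a contradiction. Hence $X$ meets only $G$, $G'$ and the $d$ facets containing $x$, that is, $m=d+2$.

\proofcase{3}{No facet splits $X$, and $\mathcal G=\{G\}$.}

The vertex $x$ lies in $m-1\ge d+1$ facets, so it is nonsimple. By \eqref{eq:basic} and Corollary~\ref{cor:xue}(iii),
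\begin{equation}\label{eq:nonsimple}
N_k(X,P)\ge\binom dk+\binom{d-2}{k-1}+N_k(Y,G).
\end{equation}
If $r=2$, the right side exceeds $\binom dk+\binom{d-1}{k}=\psi_k(2,d)$, as required.

Let $r\ge3$, and let $H$ be a facet containing $x$. By Lemma~\ref{lem:nosplit}, $H$ contains some $y\in Y$. Take a facet $R$ of $H$ that contains $y$ and misses $x$. The other facet of $P$ containing $R$ also contains $y$ and misses $x$, so it is $G$. Thus $H\cap G=R$ is a facet of $G$ that meets $Y$, and different choices of $H$ give different facets of $G$. It follows that $Y$ meets at least $m-1\ge(d-1)+2$ facets of $G$. Also $Y\ne\V(G)$, because $r-1<d$. By induction,
\[
N_k(Y,G)\ge\psi_k(r-1,d-1)=\binom{d-2}{k}+S_k(d-1,r-2),
\]
with equality only if $m-1=d+1$. Substituting into \eqref{eq:nonsimple} gives $N_k(X,P)\ge\psi_k(r,d)$, with equality only if $m=d+2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

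Part (ii) of the next theorem contains Theorem~\ref{thm:PW}. Part (i) is the weak bound that we apply to a facet; it makes no assumption on the number of facets.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\ell\ge0$, and let $P$ be a $d$-polytope with $2d+\ell$ vertices.
\begin{enumerate}[{\rm (i)}]
\item For every $k\ge1$,
\[
f_k(P)\ge\binom{d+1}{k+1}+\binom{d}{k+1}+S_k(d-2,\ell).
\]
\item If $\ell\ge1$, $k\in[1\ldots d-1]$, and $P$ has at least $d+3$ facets, then
\[
f_k(P)\ge\binom{d+1}{k+1}+\binom{d}{k+1}+S_k(d-1,\ell)=\eta_k(2d+\ell,d),
\]
with equality only if $P$ has exactly $d+3$ facets.
\end{enumerate}
\end{theorem}

\subsection{The inequalities}

We prove the two inequalities together, by induction on $d$. Put $c:=d-2$ for part (i) and $c:=d-1$ for part (ii). The case $\ell=0$, which includes $d=1$, is Corollary~\ref{cor:xue}(i). So let $\ell\ge1$ and $d\ge2$.

By Lemma~\ref{lem:four}, some facet $F$ misses exactly $r$ vertices, where
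\begin{equation}\label{eq:choice}
r\ge4\qquad\text{or}\qquad(r,\ell)=(3,1).
\end{equation}
Let $X$ be the set of these $r$ vertices. Then
\begin{equation}\label{eq:sum}
f_k(P)=f_k(F)+N_k(X,P).
\end{equation}
In part (i) we use the bound $N_k(X,P)\ge\varphi_k(r,d)$ of Proposition~\ref{prop:phi}. In part (ii) the set $X$ meets at least $d+2$ facets, namely all but $F$, and we use the bound $N_k(X,P)\ge\psi_k(r,d)$ of Proposition~\ref{prop:psi}. In both parts, Lemma~\ref{lem:binomial}(iii) gives
\begin{equation}\label{eq:outside}
N_k(X,P)\ge\binom dk+\binom{d-1}{k}+S_k(c,p)+\binom{q+1}{k+1}
\end{equation}
whenever $r-2=p+q$ with $p\ge0$ and $q\in[0\ldots d-2]$. The facet $F$ has $2(d-1)+(\ell+2-r)$ vertices, and we distinguish two cases by the sign of $\ell+2-r$.

\proofcase{1}{$\ell':=\ell+2-r\ge0$.}

By part (i) in dimension $d-1$,
\[
f_k(F)\ge\binom{d}{k+1}+\binom{d-1}{k+1}+S_k(d-3,\ell').
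\]
Adding \eqref{eq:outside} with $p=r-2$ and $q=0$ gives
\[
f_k(P)\ge\binom{d+1}{k+1}+\binom{d}{k+1}+S_k(c,r-2)+S_k(d-3,\ell').
\]
By \eqref{eq:choice}, either $d-3\ge c-(r-2)$ or $\ell'=0$. So the last two terms add up to at least $S_k(c,r-2)+S_k(c-r+2,\ell')$, which equals $S_k(c,\ell)$ by \eqref{eq:S-add}.

\proofcase{2}{$q:=r-\ell-2\ge1$.}

Now $F$ has $2(d-1)-q\ge d$ vertices, so $q\le d-2$. By Corollary~\ref{cor:xue}(i),
\[
f_k(F)\ge\binom{d}{k+1}+\binom{d-1}{k+1}-\binom{q+1}{k+1}.
\]
Adding \eqref{eq:outside} with $p=\ell$ gives $f_k(P)\ge\binom{d+1}{k+1}+\binom{d}{k+1}+S_k(c,\ell)$.

\subsection{The case of equality}

Suppose that equality holds in part (ii) for some $k$. In both cases we showed that $f_k(F)+\psi_k(r,d)\ge\eta_k(2d+\ell,d)$, so \eqref{eq:sum} forces $N_k(X,P)=\psi_k(r,d)$. By Proposition~\ref{prop:psi}, the set $X$ meets exactly $d+2$ facets. The only other facet is $F$, so $P$ has exactly $d+3$ facets. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:PW}.\qed

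\section{Conclusions}\label{sec:conclusions}

The assumption that $P$ has at least $d+3$ facets enters the proof once, when $\varphi_k$ is replaced by $\psi_k$. The four missed vertices are also used once, in Case~1 of Section~\ref{sec:main}. They supply the terms $\binom{d-1}{k}$ and $\binom{d-2}{k}$ of $S_k(d-1,\ell)$, which the weak bound for the facet lacks. The exception in Lemma~\ref{lem:four} does occur: in the pentagon and in the product of two triangles, there are $2d+1$ vertices and every facet misses three of them.

The truncated triplices show that Theorem~\ref{thm:PW} is tight for $\ell\le d-1$. Further minimisers, sharper bounds than Theorem~\ref{thm:main}(i) for polytopes with exactly $d+2$ facets, and a conjecture for $3d$ to $4d-4$ vertices can be found in~\cite[Secs.~2, 3 and~6]{PinWan25}. We have not addressed those questions here.

\section{Combinatorial inequalities and their proofs}\label{sec:binomial}

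\begin{lemma}\label{lem:binomial}
Let $d\ge2$ and $k\ge1$.
\begin{enumerate}[{\rm (i)}]
\item If $r\ge2$, then $\psi_k(r,d)\ge\varphi_k(r,d)$. The inequality is strict if $3\le r\le d$ and $k\le d-1$.
\item If $w\ge2$ and $t\ge1$, then $\varphi_k(w,d)+\varphi_k(t,d-1)\ge\psi_k(w+t,d)$. The inequality is strict if $w>d$ and $k\le d-1$.
\item If $p\ge0$ and $q\in[0\ldots d-2]$, then
\begin{align*}
\varphi_k(p+q+2,d)&\ge\binom dk+\binom{d-1}{k}+S_k(d-2,p)+\binom{q+1}{k+1},\\
\psi_k(p+q+2,d)&\ge\binom dk+\binom{d-1}{k}+S_k(d-1,p)+\binom{q+1}{k+1}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the lists
\begin{align*}
A&:=(d-2,\ldots,2,1,\ \ d-1,\ldots,2,1,\ \ 0,0,\ldots),\\
B&:=(d-1,\ldots,2,1,\ \ d-2,\ldots,2,1,\ \ 0,0,\ldots),
\end{align*}
and give an entry $a$ the \emph{weight} $\binom ak$. For $r\ge2$, the numbers $\varphi_k(r,d)$ and $\psi_k(r,d)$ equal $\binom dk+\binom{d-1}{k}$ plus the total weight of the first $r-2$ entries of $A$ and of $B$, respectively. Each list has $2d-3$ positive entries, and among any $d-2$ consecutive entries the positive ones are distinct.

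(i) If $r\le d$, then $\psi_k(r,d)-\varphi_k(r,d)=\binom{d-1}{k}-\binom{d-r+1}{k}$, which gives both assertions. If $r>d$, then the first $r-2$ entries of $A$ and of $B$ agree up to order, so $\psi_k(r,d)=\varphi_k(r,d)$.

(ii) Let $w\le d$. The first $t$ entries of $B$ have weight $\varphi_k(t,d-1)$. The next $w-2$ entries are at most $d-2$, and the positive ones are distinct, so their weight is at most $S_k(d-2,w-2)$. The inequality follows, since $\varphi_k(w,d)=\binom dk+\binom{d-1}{k}+S_k(d-2,w-2)$.

Let $w>d$. Then $\psi_k(w+t,d)=\varphi_k(w+t,d)$ by the proof of (i), and \eqref{eq:S-add} gives
\[
\psi_k(w+t,d)-\varphi_k(w,d)=S_k(2d-1-w,t)\le S_k(d-1,t)\le\varphi_k(t,d-1).
\]
If $k\le d-1$, the first inequality is strict, because $\binom{2d-1-w}{k}<\binom{d-1}{k}$.

(iii) Put $c:=d-2$ for the list $A$ and $c:=d-1$ for the list $B$. The first $\min(p,c)$ entries have weight $S_k(c,p)$. The next $q$ entries are positive, because $c+q\le2d-3$, and distinct, because $q\le d-2$. Their weight is therefore at least $\binom1k+\dots+\binom qk=\binom{q+1}{k+1}$.
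\end{proof}

\end{document}
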